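\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yw}{y^{\mathrm w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Strain concentration in finite elasticity]{The blow-up rate of the strain between nearly touching rigid inclusions in finite elasticity}
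\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to linear elasticity, the strain between two rigid, strictly convex inclusions at distance $\e$ is of order $\e^{-1/2}$ in dimension two and $(\e|\log\e|)^{-1}$ in dimension three. We study the same problem for energy minimizers in finite elasticity and prove that these rates fail at a generic fixed load, however small. The inclusions cannot roll into each other, so they act as a lever and pry the gap open. For a neo-Hookean matrix the stretch of the gap is of order $\e^{-2/3}$ in dimension two. In dimension three it is of order $\e^{-1}|\log\e|^{-2/3}$, provided there is no twisting moment. We determine the rate for every growth exponent $p\ge2$ and every order of convexity $m\ge2$, and we obtain the leading term of the deformation gradient with its constant. The expansion holds in the energy norm, and pointwise for a class of planar harmonic materials. In the plane we also find the order of the strain uniformly in the gap and in the small load $t$. There are three regimes, and the linear theory breaks down at $t\asymp\sqrt\e$.
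\end{abstract}
\maketitle

\section{Introduction}

When two stiff fibers or particles of a composite almost touch, the thin layer of matrix between them may carry a stress far larger than the applied one. Damage is expected to start there, and the computations of Babu\v{s}ka et al.\ \cite{BASL} led to the question of how this stress depends on the distance $\e$ between the inclusions. If the moduli of the inclusions are finite and fixed, the gradient stays bounded. This is due to Bonnetier and Vogelius \cite{BV} and Li and Vogelius \cite{LV} for scalar equations, and to Li and Nirenberg \cite{LN} for systems.

For rigid inclusions the gradient is unbounded. Bao, Li and Li \cite{BLL1,BLL2} proved the upper bounds
\begin{equation}\label{linrates}
\e^{-1/2}\quad(d=2),\qquad (\e|\log\e|)^{-1}\quad(d=3),
\end{equation}
and Li \cite{Li} showed that they are attained. Kang and Yu \cite{KY} identified the singular part of the solution in the plane. Li and Xu \cite{LX}, whose work is our starting point, gave asymptotic formulas in both dimensions and for inclusions that are convex of any order $m\ge2$. Cavities and inclusions of large finite stiffness are treated in \cite{LZ}, and \cite{DY} is a recent survey.

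These results on rigid inclusions concern the Lam\'e system. That system is derived on the assumption that the displacement gradient is small, and the results say that it is unbounded. They therefore leave open what happens to an elastic body under a given load when the gap closes. The rigorous derivation of linear from finite elasticity \cite{DNP} does not answer this, since it sends the load to zero in a fixed domain. The question is a natural one for filled elastomers, where failure starts in the highly strained material near and between rigid particles \cite{GP}. The nonlinear blow-up results known to us are for scalar equations of $p$-Laplace type \cite{GN,CS,DYZ}. They use the maximum principle, and Dong and Yang \cite[Section 2.3]{DY} ask for an approach that extends to nonlinear systems. In those scalar problems the rate is determined by the growth exponent of the energy. One might thus expect \eqref{linrates} to persist for a neo-Hookean matrix, whose energy grows quadratically.

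We show that it does not. The reason is geometric and has no scalar counterpart. Consider two disks. In the linear theory they can rotate relative to each other, about the point of near contact, at a bounded cost in energy. In reality a relative rotation by an angle $\omega$ brings them into collision at distance about $|\omega|$ from that point, unless the gap opens by an amount $a\gtrsim\omega^2$. Opening the gap costs about $a^2/\sqrt\e$, while the moment $M$ exerted by the load supplies the work $M\omega$. Minimizing $\omega^4/\sqrt\e-M\omega$ suggests
\[
|\omega|\asymp(|M|\sqrt\e)^{1/3},\qquad a/\e\asymp(|M|/\e)^{2/3}.
\]
So the relative rotation locks as $\e\to0$, and the strain is much larger than \eqref{linrates}. We prove the following, for small loads of a size $t$ that does not depend on $\e$.
\begin{itemize}
\item For energies with growth $p\ge2$, which may blow up as the Jacobian tends to zero, and for $m$-convex inclusions, the stretch of the gap has the exact order $\e^{-d/(m(p-1)+1)}$. When $d=3$ and $m=p=2$ the order is $\e^{-1}|\log\e|^{-2/3}$ (Theorem \ref{thm:rate}).
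\item Under a further assumption on the large-strain behavior, satisfied by neo-Hookean and Ogden materials, we find the leading term of the deformation gradient in $L^p$ (Theorem \ref{thm:asym}). For a class of planar harmonic materials the expansion is pointwise (Theorem \ref{thm:point}).
\item For $d=m=p=2$ the mean strain in the gap is of order $t/\sqrt\e$, $t^2/\e$ or $(t/\e)^{2/3}$, with transitions at $t=\e^{1/2}$ and $t=\e^{1/4}$. We also prove a linearization estimate with sharp dependence on $\e$ (Theorem \ref{thm:cross}).
\end{itemize}
No symmetry is assumed in the plane. In dimension three we require the twisting moment to vanish, which one mirror symmetry guarantees. For energies that blow up at zero Jacobian, our estimate of the supremum of the gradient is a lower bound only; the two-sided estimates are for the stretch of the gap and in $L^p$.

The proofs of the rates and of the $L^p$ expansion use neither a maximum principle nor any regularity of the minimizer. We expand the energy around a regular equilibrium in which the two inclusions move as one body. The lower bound comes from testing non-interpenetration at one point, the fulcrum of the lever, and an explicit deformation with positive Jacobian matches it. Several tools are borrowed. The fixed point construction for small loads is classical \cite{V}. Adding a null Lagrangian to gain coercivity goes back to \cite{FT,CDKM}; see also \cite{NS}. The energy iteration in the narrow region is that of \cite{LLBY,BLL1}.

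Section \ref{sec:form} formulates the problem and decomposes the energy. Section \ref{sec:main} contains the main results and examples. The two propositions of Section \ref{sec:form} are proved in Section \ref{sec:props}. Theorems \ref{thm:rate}, \ref{thm:asym} and \ref{thm:point} are proved in Section \ref{sec:fixed}, and Theorem \ref{thm:cross} in Section \ref{sec:cross}. The Appendix contains the estimates in the narrow region.

\section{Problem formulation, decomposition and preliminary results}\label{sec:form}

\subsection{Problem formulation}
Let $d\in\{2,3\}$, write $x=(x',x_d)$, and let $D\subset\R^d$ be a bounded $C^2$ domain. Let $D_1^0\subset\{x_d>0\}$ and $D_2\subset\{x_d<0\}$ be convex open sets with $C^2$ boundaries, whose closures lie in $D$ and meet only at the origin. For $0\le\e\le\e_0$ put
\[
D_1=D_1^0+\e e_d,\qquad \Omega=D\setminus\overline{D_1\cup D_2},\qquad P_1=\e e_d,\qquad P_2=0 .
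\]
Fix a small $R_0>0$. For $|x'|\le2R_0$ the facing parts of $\partial D_1$ and $\partial D_2$ consist of the points
\[
x^+=(x',\e+h_1(x')),\qquad x^-=(x',-h_2(x')),
\]
where $h_1,h_2\ge0$ are convex. We assume that the inclusions are \emph{$m$-convex} for some $m\ge2$:
\begin{equation}\label{mconvex}
h:=h_1+h_2=h_0(x')+o(|x'|^m),
\end{equation}
where $h_0$ is continuous, positively homogeneous of degree $m$, and positive away from $0$. Then $h_0$ is convex and $|\nabla h_i|\le C|x'|^{m-1}$. Set
\[
\delta(x')=\e+h(x'),\qquad \Omega_s=\{|x'|<s,\ -h_2(x')<x_d<\e+h_1(x')\}.
\]
The function $\ell(x)=\dist(x,D_1)+\dist(x,D_2)$ is comparable to $\delta(x')$ in $\Omega_{2R_0}$ and to $1$ in $\Omega\setminus\Omega_{R_0}$.

As in \cite{BLL1,LX}, let $\bar u$ be equal to $1$ on $D_1$, to $0$ on $D_2$ and near $\partial D$, and to $(x_d+h_2)/\delta$ in $\Omega_{2R_0}$, with bounded $C^2$ norm in $\Omega\setminus\Omega_{R_0}$. In $\Omega_{2R_0}$,
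\begin{equation}\label{ubar}
\partial_d\bar u=\delta^{-1},\qquad|\nabla_{x'}\bar u|\le C|x'|^{m-1}\delta^{-1},\qquad|\nabla^2\bar u|\le C\delta^{-1-1/m}.
\end{equation}
We also fix $\zeta\in C_c^\infty(D)$ equal to $1$ near the closure of $D_1\cup D_2\cup\Omega_{2R_0}$.

The matrix is hyperelastic, with a Borel stored energy $W:\R^{d\times d}\to[0,\infty]$. Denote the singular values of $F$ by $\lambda_1\ge\dots\ge\lambda_d$, and let
\[
\cK_L=\{F:\ \det F>0,\ \lambda_2\le L,\ \lambda_d\ge1/L\},\qquad q(F)=\tfrac12\big((\tr F)^2-\tr F^2\big).
\]
The quadratic form $q$ is a null Lagrangian, and $q=\det$ if $d=2$. For some $p\ge2$ we assume:
\begin{itemize}
\item[(W1)] $W(RF)=W(F)$ for $R\in SO(d)$, $W(I)=0$, and $W$ is $C^3$ near $I$;
\item[(W2)] $W(F)\ge c_0\big(\dist^2(F,SO(d))+\dist^p(F,SO(d))\big)$ with $c_0>0$;
\item[(W3)] for each $L>1$, $W(F)\le C_L\lambda_1^p$ on $\cK_L$.
\end{itemize}
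The exact constants require one more hypothesis:
\begin{itemize}
\item[(W4)] there are $\mu>0$ and $\gamma\in\R$ such that, as $|F|\to\infty$,
\[
W(F)+\gamma q(F)\ge\Big(\frac\mu p-o(1)\Big)\sum_i\lambda_i^p,\qquad\text{and}\qquad W(F)\le\Big(\frac\mu p+o(1)\Big)\lambda_1^p\ \text{ if }F\in\cK_2 .
\]
\end{itemize}
Let $\C=D^2W(I)$. By (W1) and (W2), $\C$ annihilates skew matrices and $\C H:H\ge2c_0|\sym H|^2$.

Fix $\varphi\in C_c^2(\R^d;\R^d)$. For $\e>0$ and $0<t\le t_0$ we minimize $E(y)=\int_DW(\nabla y)\,dx$ over
\begin{multline*}
\cA=\{y\in W^{1,p}(D;\R^d):\ y=x+t\varphi\text{ on }\partial D,\\
y|_{D_i}\text{ is a rigid motion for }i=1,2,\ \ y(D_1)\cap y(D_2)=\emptyset\}.
\end{multline*}
Rigid motions are orientation preserving. The last condition is automatic if $y\in W^{1,d}$ and $\det\nabla y>0$ a.e. Indeed, for $0\le g\in C_c^\infty(\R^d)$ the integral $\int_Dg(y)\det\nabla y$ depends only on the boundary values. Since $x+t\varphi$ is a diffeomorphism for small $t$, it is at most $\int g$. If $g$ were supported in $y(D_1)\cap y(D_2)$, it would be at least $2\int g$.

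Let $\cB$ be the set of Lipschitz maps in $\cA$ whose Jacobian is bounded below by a positive constant. All our competitors lie in $\cB$. The results thus apply to minimizers over $\cA$ or over any class between $\cB$ and $\cA$.

Constants $c,C>0$ do not depend on $\e$, and $A\asymp B$ means $cB\le A\le CB$. They do not depend on $t$ either, except in statements where $t$ is fixed. The numbers $t_0$ and $\e_0$ are small, and depend only on $W$, $\varphi$ and the geometry.

\subsection{Main difficulty and the welded state}
In the linear theory one writes the solution as a combination of solutions with prescribed rigid displacements. Superposition is not available here, and the gradient in the gap is not a small perturbation of the identity. We therefore single out the part of the problem that is regular uniformly in $\e$: the equilibrium in which both inclusions undergo the same rigid motion. We describe it in the frame that moves with the inclusions.

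Let $\Psi$ be the space of maps $x\mapsto Ax+c$ with $A$ skew, and write $|g|=|g(0)|+|\nabla g|$ for affine $g$. Put $\cV=H_0^1(\Omega)+\zeta\Psi\subset H_0^1(D)$. Let $X$ be the Banach space of matrix fields on $\overline\Omega$ with finite norm
\[
\|f\|_X=\sup_\Omega\ell^{-1/2}|f|+[f]_{C^{1/2}(\Omega)}.
\]
Let $n$ be the outer normal of $D_i$, and set $\psi_j=x_je_d-(x_d-\e)e_j$ for $j<d$.

\begin{prop}\label{prop:weld}
Assume \textup{(W1)} and \textup{(W2)}. For $0<t\le t_0$ and $0\le\e\le\e_0$ there are a rigid motion $S=S_\e$ and a Lipschitz map $Y$ such that $Y=x$ on $D_1\cup D_2$, $Y=S(x+t\varphi)$ on $\partial D$, and
\begin{equation}\label{weld}
|S-\id|+\|\nabla Y-I\|_X\le Ct,\qquad\int_\Omega DW(\nabla Y):\nabla v=0\quad(v\in\cV).
\end{equation}
Define the rolling moment $M_\e(t)\in\R^{d-1}$ by
\begin{equation}\label{moment}
(M_\e(t))_j=\int_{\partial D_1}DW(\nabla Y)n\cdot\psi_j .
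\end{equation}
Then $S_\e\to S_0$ and $M_\e(t)\to M_0(t)$ as $\e\to0$. Moreover $M_\e(t)=t\,b_\e[\varphi]+O(t^2)$ uniformly in $\e$, where $b_\e$ is linear in $\varphi$ and $b_\e[\varphi]\to b_0[\varphi]$. No component of $b_0$ vanishes identically.
\end{prop}

We call $\yw=S^{-1}\circ Y$ the \emph{welded state}. It satisfies $|\nabla\yw-I|\le Ct$ and $E(\yw)=E(Y)$. The vector $b_0[\varphi]$ is the integral \eqref{moment} for the linear problem with touching inclusions that move together. For $d=2$ it is the blow-up factor of \cite{LX} associated with the rotation. By the proposition, $b_0[\varphi]\ne0$ for an open dense set of $\varphi$. In that case $M_0(t)\neq0$ for all $0<t\le t_0$.

If $d=3$, we assume from now on that the welded state exerts no twisting moment:
\begin{equation}\label{twist}
\int_{\partial D_1}DW(\nabla Y)n\cdot(x_1e_2-x_2e_1)=0 .
\end{equation}
This holds if the domain, $\varphi$ and $W$ are invariant under the reflection $x_2\mapsto-x_2$, because the fixed point that defines $Y$ is unique and hence symmetric. The first component of $b_0$ depends only on the part of $\varphi$ that is invariant under this reflection. So $b_0[\varphi]\ne0$ is generic among symmetric loads as well.

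\subsection{Decomposition of the energy}
For $y\in\cA$ put
\[
v=S\circ y-Y\in W_0^{1,p}(D),\qquad T_i=S\circ y|_{D_i},\qquad R_i=\nabla T_i,\qquad\tau=|T_1-\id|+|T_2-\id| .
\]
Then $\nabla y-\nabla\yw=(\nabla S)^T\nabla v$. The relative motion $T=T_2^{-1}T_1$ of the inclusions has the form
\[
Tx=P_1+a+R(x-P_1),\qquad a\in\R^d,\quad R\in SO(d).
\]
We call $a$ the \emph{opening} and $\omega=(R_{d1},\dots,R_{d,d-1})$ the \emph{tilt}. Since $v=T_i-\id$ on $D_i$,
\begin{equation}\label{jump}
\begin{aligned}
v(x^+)-v(x^-)&=R_2(Tx^+-x^+)+\delta(R_2-I)e_d\\
&=R_2\big(a+(R-I)(x',0)\big)+O(\tau\delta).
\end{aligned}
\end{equation}
Finally, let
\[
\cW(G,H)=W(G+H)-W(G)-DW(G):H,\qquad\Gamma=\int_{|x'|<R_0}\delta^{1-p}\,dx',
\]
and let $\mathbf f=\int_{\partial D_1}DW(\nabla Y)n$, so that $|\mathbf f|\le Ct$.

\begin{prop}\label{prop:dec}
Assume \textup{(W1)} and \textup{(W2)}, and let $y\in\cA$ have finite energy. Then
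\begin{gather}
E(y)-E(\yw)=\int_D\cW(\nabla Y,\nabla v)-\mathbf f\cdot a-M_\e\cdot\omega+O(t\tau^2),\label{identity}\\
c\int_D\big(|\nabla v|^2+|\nabla v|^p\big)+c\,\Gamma|a|^p\le E(y)-E(\yw)+\mathbf f\cdot a+M_\e\cdot\omega.\label{coercive}
\end{gather}
If $E(y)\le E(\yw)$, then $\tau\le Ct$, and for all $|x'|\le R_0$,
\begin{equation}\label{NI}
\e+a_d+\omega\cdot x'+h(x')\ge-C(|a|+\tau|x'|)(|a|+|x'|)^{m-1}.
\end{equation}
In particular,
\begin{equation}\label{lever}
|\omega|\le C(|a|+\e)^{1-1/m}.
\end{equation}
\end{prop}

\subsection{Two estimates in the narrow region}
The following lemmas are proved in the Appendix. For $|z'|\le R_0$ write $Q(z')=\Omega_{2R_0}\cap\{|x'-z'|<\delta(z')\}$.

\begin{lemma}\label{lem:iter}
Let $\mathbb A(x)$ be a bounded measurable tensor with $\mathbb AH:H\ge c|H|^2$ for all matrices $H$. Let $w\in H^1(\Omega_{2R_0})$ vanish on $\partial D_1\cup\partial D_2$ and solve $\dv(\mathbb A\nabla w)=\dv f+g$. Suppose that $|f|+\delta|g|\le K(x')$, where $K=K_1\delta^{\sigma_1}+K_2\delta^{\sigma_2}$, $K_i\ge0$ and $|\sigma_i|\le1$. Then, if $|z'|\le R_0$ and $\delta(z')>0$,
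\[
\frac1{|Q(z')|}\int_{Q(z')}|\nabla w|^2\le CK(z')^2+C\delta(z')^2\|\nabla w\|_{L^2(\Omega_{2R_0})}^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:point}
Let $d=2$, $\e>0$, and let $V\in C^2(\R^{2\times2})$ satisfy $c\le D^2V\le C$. Let $y$ solve $\dv DV(\nabla y)=0$ in $\Omega_{2R_0}$ and coincide with an affine map $g_i$ on $\partial D_i$. Suppose that $\|\nabla y\|_{L^2}+|\nabla g_1|+|\nabla g_2|\le C$. Then in $\Omega_{R_0}$,
\[
|\nabla y-(g_1-g_2)\otimes\nabla\bar u|\le C\big(1+|(g_1-g_2)(P_1)|\,\delta^{-1/m}\big).
\]
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{A fixed load}
Define the length $r=r_\e$ by
\begin{equation}\label{defr}
\Gamma\,r^{m(p-1)+1}=1 .
\end{equation}
It will be the order of the distance from the axis to the fulcrum. We have $\Gamma\asymp\e^{1-p+(d-1)/m}$, except that $\Gamma\asymp|\log\e|$ if $(d,m,p)=(3,2,2)$. A family $y_\e\in\cA$ is called \emph{almost minimizing} if
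\[
E(y_\e)\le\inf_{\cB}E+o(r^{m-1})\qquad\text{as }\e\to0 .
\]
Such families always exist, and minimizers form one. The \emph{stretch of the gap} is
\[
\Lambda(y)=\e^{-1}|y(P_1)-y(P_2)|\le\|\nabla y\|_{L^\infty(D)}.
\]

\begin{theorem}\label{thm:rate}
Assume \textup{(W1)--(W3)}, $b_0[\varphi]\ne0$, and \eqref{twist} if $d=3$. Fix $0<t\le t_0$ and let $y_\e$ be almost minimizing. Then for small $\e$,
\begin{equation}\label{rate}
\Lambda(y_\e)\asymp\frac{r^m}{\e}\asymp
\begin{cases}
\e^{-1}|\log\e|^{-2/3},&(d,m,p)=(3,2,2),\\[1mm]
\e^{-\frac{d}{m(p-1)+1}},&\text{otherwise}.
\end{cases}
\end{equation}
Moreover $\int_D|\nabla y_\e-\nabla\yw|^p\asymp r^{m-1}$ and $|\omega|\asymp r^{m-1}$.
\end{theorem}

\begin{theorem}\label{thm:asym}
Assume in addition \textup{(W4)}. Put $M=M_0(t)$, $\nu=(\nabla S_0)^Te_d=e_d+O(t)$, and
\begin{equation}\label{defA}
A_\e=\left(\frac{(m-1)\,h_0(-M)}{(\mu\Gamma)^m}\right)^{\frac1{m(p-1)+1}} .
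\end{equation}
Then, as $\e\to0$,
\begin{gather}
y_\e(P_1)-y_\e(P_2)=A_\e(\nu+o(1)),\label{asymA}\\
\nabla y_\e=\nabla\yw+\frac{A_\e}{\delta(x')}\,\mathbf 1_{\Omega_{R_0}}\,\nu\otimes e_d+\mathcal R_\e,\qquad\|\mathcal R_\e\|_{L^p(D)}=o\Big(\Big\|\frac{A_\e}\delta\Big\|_{L^p(\Omega_{R_0})}\Big),\label{asymB}\\
E(y_\e)=E(\yw)-\Big(\frac m{m-1}-\frac1p+o(1)\Big)\mu\Gamma A_\e^p .\label{asymC}
\end{gather}
Furthermore $\dist(y_\e(D_1),y_\e(D_2))=o(A_\e)$.
\end{theorem}

The last statement expresses the lever: the gap opens by $A_\e$ on the axis, while the inclusions almost meet elsewhere.

\begin{remark}
Let $m=p=2$. If $d=2$ and $h_0=\kappa x_1^2$, then $\Gamma\sim\pi/\sqrt{\kappa\e}$. If $d=3$ and $h_0=\kappa|x'|^2$, then $\Gamma\sim\pi|\log\e|/\kappa$. Hence
\begin{equation}\label{explicit}
\Lambda(y_\e)\sim\Big(\frac{\kappa|M|}{\pi\mu\,\e}\Big)^{2/3}\quad(d=2),\qquad
\Lambda(y_\e)\sim\frac\kappa\e\Big(\frac{|M|}{\pi\mu|\log\e|}\Big)^{2/3}\quad(d=3).
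\end{equation}
Both grow faster than \eqref{linrates}. For $m=2$ and $p>(d+1)/2$, the exponent $d/(2p-1)$ is also larger than the exponent $(d-1)/(2p-2)$ of the $p$-Laplace problem \cite{GN,CS}. The symmetry imposed in \cite{LX} for $m=2$ makes the two inclusions rotate together, so that the lever does not act in that setting.
\end{remark}

\subsection{Pointwise asymptotics}
Consider planar energies with the following property:
\begin{itemize}
\item[(H)] $d=p=2$, $W\in C^2(\R^{2\times2})$, and $c\le D^2(W+\theta_0\det)\le C$ for some $\theta_0\in\R$.
\end{itemize}
Then (W3) holds. Since $\int_D\det\nabla y$ is constant on $\cA$ and $\cA$ is weakly closed, minimizers exist. These energies are finite for negative Jacobians, so that non-interpenetration is imposed on the inclusions only.

\begin{theorem}\label{thm:point}
Assume \textup{(W1)}, \textup{(W2)}, \textup{(H)} and $b_0[\varphi]\ne0$. Fix $0<t\le t_0$ and let $y_\e$ minimize $E$ over $\cA$. Then for small $\e$ we have $|\nabla y_\e|\le C$ outside $\Omega_{R_0}$, and in $\Omega_{R_0}$,
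\begin{equation}\label{pointw}
\nabla y_\e(x)=\frac{y_\e(x^+)-y_\e(x^-)}{\delta(x_1)}\otimes e_2+O\big(1+r^m\delta^{-1/m}\big).
\end{equation}
Consequently
\[
\|\nabla y_\e\|_{L^\infty(D)}=(1+o(1))\Lambda(y_\e)\asymp\e^{-2/(m+1)} .
\]
If \textup{(W4)} holds, then $\nabla y_\e=A_\e\delta^{-1}\nu\otimes e_2+o(A_\e/\e)$ uniformly in $\Omega_{R_0}$.
\end{theorem}

For $m\ge3$ the rate $\e^{-2/(m+1)}$ is \emph{slower} than the rates that \cite{LX} obtains from the relative rotation, namely $\e^{-2/3}|\log\e|^{-1}$ for $m=3$ and $\e^{-2/m}$ for $m\ge4$. So the linear theory can err in either direction.

\subsection{Dependence on the load}
Let $d=m=p=2$. Suppose that $\C$ is an isotropic Lam\'e tensor and that $\partial D_1$, $\partial D_2$ are $C^{2,\sigma}$ curves of positive curvature, $0<\sigma<1$. Let $u_{\rm lin}$ be the solution of the linear problem, that is, the minimizer of $\int_D\C\nabla u:\nabla u$ subject to $u=\varphi$ on $\partial D$ and $u|_{D_i}\in\Psi$ for $i=1,2$. Define the mean strain in the gap by
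\[
\mathsf s(y)=\Big(\frac1{|\Omega_{\sqrt\e}|}\int_{\Omega_{\sqrt\e}}|\nabla y-I|^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:cross}
In this setting assume \textup{(W1)--(W3)}. Let $0<t\le t_0$ and $0<\e\le\e_0$, and let $y\in\cA$ satisfy $E(y)\le\inf_\cB E$. Then
\begin{equation}\label{linerr}
\int_D|\nabla y-I-t\nabla u_{\rm lin}|^2\le C\,\frac{t^4}{\sqrt\e}.
\end{equation}
If $b_0[\varphi]\ne0$, then, with constants independent of $t$ and $\e$,
\begin{equation}\label{three}
\mathsf s(y)\asymp
\begin{cases}
t/\sqrt\e,&t\le\e^{1/2},\\
t^2/\e,&\e^{1/2}\le t\le\e^{1/4},\\
(t/\e)^{2/3},&\e^{1/4}\le t .
\end{cases}
\end{equation}
\end{theorem}

Since $|\Omega_{\sqrt\e}|\asymp\e^{3/2}$, \eqref{linerr} shows that the linear theory describes the gap with relative error $O(t/\sqrt\e)$. By \eqref{three} it fails when $t/\sqrt\e\to\infty$, and \eqref{linerr} is sharp for $C\e^{1/2}\le t\le\e^{1/4}$.

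\subsection{Examples}
\begin{example}
The compressible neo-Hookean energy with Lam\'e constants $\lambda,\mu>0$ is
\[
W(F)=\frac\mu2(|F|^2-d)-\mu\log J+\lambda(J-1-\log J),\qquad J=\det F>0,
\]
with $W=\infty$ for $J\le0$. It satisfies (W1)--(W4) with $p=2$ and $\gamma=0$. For $d=2$ minimizers exist by \cite{Ball,Mu}. The principal value of the stress $DW(F)$ that corresponds to $\lambda_1$ is at least $\mu\lambda_1-(\lambda+\mu)/\lambda_1$. So the maximal stress is at least $\mu\Lambda(y_\e)-o(1)$, and for $m=2$ the stretch is given by \eqref{explicit}.

Replacing $\frac\mu2(|F|^2-d)$ by $\frac\mu p\sum_i(\lambda_i^p-1)$ gives an Ogden material that satisfies (W1)--(W4) with exponent $p$. If one adds a multiple of $(J-1)^2$, or the Mooney--Rivlin term $|\operatorname{cof}F|^2-3-4\log J$ for $d=3$, then (W1)--(W3) still hold.
\end{example}

\begin{example}
For $d=2$ let $\rho_\pm=(|F|^2\pm2\det F)^{1/2}$ and
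\[
W(F)=k\Big(\sqrt{\rho_+^2+b^2}-\sqrt{4+b^2}\Big)^2+\frac g2\rho_-^2,\qquad k,g>0 .
\]
This is a harmonic material in the sense of John \cite{John}. The quantities $\rho_\pm$ are constant multiples of the norms of the conformal and anticonformal parts of $F$, and $4\det F=\rho_+^2-\rho_-^2$. It follows that (W1) and (W2) hold, that (H) holds with $\theta_0=g$ if $b$ is large, and that (W4) holds with $\mu=2k+g$ and $\gamma=g-2k$.
\end{example}

\section{Proof of Propositions \ref{prop:weld} and \ref{prop:dec}}\label{sec:props}

\subsection{A coercivity lemma}

\begin{lemma}\label{lem:coer}
Assume \textup{(W1)} and \textup{(W2)}. There are $\theta,s_0>0$ with the following properties.
\begin{itemize}
\item[(i)] $\frac12\C H:H+\theta q(H)\ge\frac\theta2|H|^2$ for all $H$.
\item[(ii)] For all $G$ and $H$,
\[
W(G+H)+\theta q(H)\ge\tfrac\theta4|H|^2+c_0\dist^p(G+H,SO(d))-C|G-I|^2 .
\]
\item[(iii)] If $|G-I|\le s_0$, then $\cW(G,H)+\theta q(H)\ge c(|H|^2+|H|^p)$ for all $H$.
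\item[(iv)] If \textup{(W3)} holds, $|G-I|\le s_0$ and $G+H\in\cK_L$, then $\cW(G,H)\le C_L(|H|^2+|H|^p)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $q(H)=\frac12(\tr H)^2+\frac12|H|^2-|\sym H|^2$. This gives (i) for $\theta\le c_0$.

Since $d\le3$, every rotation $R$ satisfies $q(R-I)=\frac12|R-I|^2$; both sides equal $2(1-\cos\vartheta)$, where $\vartheta$ is the angle of $R$. Let $R$ be a rotation nearest to $G+H$, and put $Z=H-(R-I)$. Then $|Z|\le\dist(G+H,SO(d))+|G-I|$. The quadratic form $q-\frac12|\cdot|^2$ vanishes at $H-Z$, so
\[
q(H)\ge\tfrac12|H|^2-C|Z|(|H|+|Z|)\ge\tfrac14|H|^2-C|Z|^2 .
\]
With (W2) this gives (ii) for small $\theta$.

By Taylor's formula, $\cW(G,H)=\frac12\C H:H+O((|G-I|+|H|)|H|^2)$ for small $G-I$ and $H$. Hence there is $s_1>0$ such that (iii) and (iv) hold when $|G-I|,|H|\le s_1$. Now let $|H|\ge s_1$ and $|G-I|\le s_0$. Then $W(G)+|DW(G):H|+|G-I|^2\le C(s_0/s_1)|H|^2$ for $s_0\le s_1$. Also $|H|^p\le C(|H|^2+\dist^p(G+H,SO(d)))$. So (iii) follows from (ii) if $s_0$ is small, and (iv) follows from (W3).
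\end{proof}

\subsection{Proof of Proposition \ref{prop:weld}}

\textbf{Step 1. The linear problem.} Given $f\in X$ and $g\in C^2(\overline D)$, we seek $u$ and $\psi\in\Psi$ with
\begin{equation}\label{linprob}
u-(1-\zeta)(g+\psi)\in H_0^1(\Omega),\qquad\int_\Omega(\C\nabla u-f):\nabla v=0\quad(v\in\cV).
\end{equation}
We extend $u$ by zero to the inclusions. The unknown $u-(1-\zeta)g-\psi$ ranges over $\cV$. For $v\in\cV$, Korn's inequality in $H_0^1(D)$ gives
\[
\int_\Omega\C\nabla v:\nabla v=\int_D\C\nabla v:\nabla v\ge c\|\nabla v\|_{L^2(D)}^2 .
\]
So \eqref{linprob} has a unique solution, and $\|u\|_{H^1}+|\psi|\le CN$, where $N=\|f\|_X+\|g\|_{C^2}$.

Replacing $\C$ by $\C+\theta D^2q$ does not change the differential operator. By Lemma \ref{lem:coer}(i) we may therefore apply Lemma \ref{lem:iter}, and the mean of $|\nabla u|^2$ over $Q(z')$ is at most $CN^2\delta(z')$. After dilation by $1/\delta(z')$ the sets $Q(z')$ have unit size, and their upper and lower boundaries are uniformly $C^2$. The Schauder estimate for divergence form systems gives
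\[
|\nabla u|+\delta(z')^{1/2}[\nabla u]_{C^{1/2}}\le CN\delta(z')^{1/2}\qquad\text{in }Q(z')\cap\{|x'-z'|<\delta(z')/2\}.
\]
Outside $\Omega_{R_0}$ the Schauder estimate applies at unit scale. For two points $x,\tilde x$ with $|x-\tilde x|\ge c\ell(x)$, the H\"older quotient is controlled by the bound $|\nabla u|\le CN\ell^{1/2}$, because $\ell$ is Lipschitz. Hence, uniformly in $0\le\e\le\e_0$,
\begin{equation}\label{linest}
\|\nabla u\|_X+|\psi|\le C(\|f\|_X+\|g\|_{C^2}).
\end{equation}

\textbf{Step 2. The fixed point.} For $\psi=Ax+c$ let $S_\psi x=e^Ax+c$. To a pair $(u,\psi)$, with $u=0$ on the inclusions, we assign the solution of \eqref{linprob} with
\[
f=\C\nabla u-DW(I+\nabla u),\qquad g=S_\psi\circ(\id+t\varphi)-\id-\psi .
\]
On the ball $\|\nabla u\|_X+|\psi|\le C_0t$ we have $\|f\|_X+\|g-t\varphi\|_{C^2}\le C(C_0)t^2$. The map $(u,\psi)\mapsto(f,g)$ has Lipschitz constant at most $C(C_0)t$ there, since $D^2W$ is Lipschitz near $I$. Choose $C_0$ large and then $t_0$ small, both independent of $\e$. By \eqref{linest} there is a unique fixed point in the ball. Then $Y=x+u$ and $S=S_\psi$ satisfy \eqref{weld}.

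Let $(u_*,\psi_*)$ solve \eqref{linprob} with $f=0$ and $g=\varphi$. By \eqref{linest}, $\|\nabla u-t\nabla u_*\|_X\le Ct^2$. Thus $M_\e(t)=tb_\e[\varphi]+O(t^2)$, where
\[
(b_\e[\varphi])_j=\int_{\partial D_1}(\C\nabla u_*)n\cdot\psi_j .
\]

\textbf{Step 3. The limit $\e\to0$.} Extend $\nabla u|_\Omega$ to $\R^d$ with uniformly bounded $C^{1/2}$ norm. Along a subsequence these extensions, the functions $u$ and the elements $\psi$ converge uniformly on $\overline D$. The limit lies in the ball of Step 2 for $\e=0$. It satisfies the boundary conditions, and it satisfies the equation for test functions in $C_c^\infty(\Omega)+\zeta\Psi$, which is dense in $\cV$. So it is the fixed point for $\e=0$. This proves that $S_\e\to S_0$ and $M_\e(t)\to M_0(t)$. The same argument for $u_*$ gives $b_\e[\varphi]\to b_0[\varphi]$.

\textbf{Step 4. The functional $b_0$ is not zero.} Let $\e=0$ and $z=\bar u\psi_j$. By \eqref{ubar}, $|\nabla z|+|\nabla^2z|\le C/\ell$ in $\Omega$; in particular $\nabla z\in L^1$. For Lipschitz $v\in H_0^1(\Omega)$, integration by parts and the Poincar\'e inequality on vertical segments give
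\[
\Big|\int_\Omega\C\nabla z:\nabla v\Big|\le C\int_\Omega\frac{|v|}\ell\le C\|\nabla v\|_{L^2}.
\]
No boundary term arises at the origin, because $|\nabla z||v|$ is bounded. The same bound holds on the finite dimensional space $\zeta\Psi$. Hence there is $w\in\cV$ such that $Z=z+w$ satisfies $\int_\Omega\C\nabla Z:\nabla v=0$ for all Lipschitz $v\in\cV$. Using first the equation of $u_*$ and then that of $Z$, we get
\[
(b_0[\varphi])_j=-\int_\Omega\C\nabla u_*:\nabla z=-\int_\Omega\C\nabla u_*:\nabla Z=-\int_\Omega\C\nabla\big((1-\zeta)\varphi\big):\nabla Z .
\]
Suppose that this vanishes for all $\varphi$. Then $Z$, extended by zero outside $D$, solves $\dv\C\nabla Z=0$ in the connected set $\R^d\setminus\overline{D_1\cup D_2}$. It is analytic there, so $Z=0$. But for some $\psi\in\Psi$ we have $Z=\psi+\psi_j$ on $\partial D_1$ and $Z=\psi$ on $\partial D_2$. This is a contradiction. \qed

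\subsection{Proof of Proposition \ref{prop:dec}}
Let $\Sigma=DW(\nabla Y)$, which vanishes in the inclusions. For affine $g$ put $\cL_i(g)=\int_{\partial D_i}\Sigma n\cdot g$. Then $|\cL_i(g)|\le Ct|g|$, and \eqref{weld} gives $\cL_1+\cL_2=0$ on $\Psi$. Since $\dv\Sigma=0$ in $\Omega$,
\[
E(y)-E(\yw)=\int_D\cW(\nabla Y,\nabla v)-\cL_1(T_1-\id)-\cL_2(T_2-\id).
\]
Every rotation satisfies $\sym(R-I)=-\frac12(R-I)^T(R-I)$. So $T_2-\id$ and $T-\id$ are within $O(\tau^2)$ of $\Psi$. Also
\[
T_1-\id=(T_2-\id)+R_2(T-\id)=(T_2-\id)+(T-\id)+O(\tau^2).
\]
Therefore
\[
\cL_1(T_1-\id)+\cL_2(T_2-\id)=\cL_1(T-\id)+O(t\tau^2)=\mathbf f\cdot a+M_\e\cdot\omega+O(t\tau^2),
\]
where \eqref{twist} is used if $d=3$. This is \eqref{identity}.

Fix a small ball $B_*$ about the origin, so that each inclusion contains a fixed ball outside $B_*$. Since $v=0$ on $\partial D$, the Poincar\'e inequality in $D\setminus B_*$ gives
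\begin{equation}\label{tau}
\tau\le C\|\nabla v\|_{L^2(D\setminus B_*)}.
\end{equation}
We have $\int_Dq(\nabla v)=0$. So Lemma \ref{lem:coer}(iii) bounds the integral in \eqref{identity} from below by $c\int_D(|\nabla v|^2+|\nabla v|^p)$, and this absorbs $O(t\tau^2)$. By Jensen's inequality on vertical segments and \eqref{jump},
\begin{equation}\label{jensen}
\int_{|x'|<s}|a+(R-I)(x',0)|^p\delta^{1-p}\,dx'\le C\int_{\Omega_s}|\nabla v|^p+C\tau^p|\Omega_s|\qquad(s\le R_0).
\end{equation}
We pair the points $x'$ and $-x'$. Since $\delta(x')\asymp\delta(-x')$ and $2|a|^p\le|a+b|^p+|a-b|^p$ for every vector $b$, the left side is at least $c\,\Gamma|a|^p$ when $s=R_0$. This proves \eqref{coercive}.

If $E(y)\le E(\yw)$, then \eqref{coercive} and \eqref{tau} give $\tau^2\le Ct\tau$, so $\tau\le Ct$. Let $|x'|\le R_0$ and $z=Tx^+$. The open sets $T(D_1)$ and $D_2$ are disjoint, so $z\notin D_2$. As $z$ is within $Ct$ of $x^+$, this means that $z_d\ge-h_2(z')$. On the other hand,
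\[
z_d=\e+a_d+\omega\cdot x'+R_{dd}h_1(x')\le\e+a_d+\omega\cdot x'+h_1(x'),\qquad|z'-x'|\le|a|+C\tau|x'| .
\]
With $|\nabla h_2(x')|\le C|x'|^{m-1}$ we obtain \eqref{NI}. Taking $x'=-(|a|+\e)^{1/m}\omega/|\omega|$ in \eqref{NI} gives \eqref{lever}. \qed

\section{Proof of Theorems \ref{thm:rate}, \ref{thm:asym} and \ref{thm:point}}\label{sec:fixed}

In this section $t$ is fixed, $M=M_0(t)\ne0$, and $o(\cdot)$ refers to $\e\to0$. We have $\Gamma\to\infty$ and $\Gamma\le C\e^{1-p}$. By \eqref{defr},
\begin{equation}\label{scales}
r\to0,\qquad\e=o(r^m),\qquad\Gamma r^{mp}=r^{m-1}.
\end{equation}
Let $\rho=r^{1+1/(2mp)}=o(r)$. Almost all of $\Gamma$ comes from $|x'|<\rho$:
\begin{equation}\label{core}
\int_{\rho<|x'|<R_0}\delta^{1-p}\,dx'\le C\rho^{-m(p-1)}\le Cr^{1/2}\Gamma .
\end{equation}
If (W4) holds, $\mu$ is the constant given there. Otherwise let $\mu>0$ be any constant for which the upper bound in (W4) holds; one exists by (W3). Define
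\[
\alpha=\big((m-1)\mu^{-m}h_0(-M)\big)^{\frac1{m(p-1)+1}},\qquad\beta=\mu\alpha^{p-1},\qquad\xi_0=-M/\beta .
\]
Then
\begin{equation}\label{alpha}
\alpha=(m-1)h_0(\xi_0),\qquad A_\e=\alpha r^m .
\end{equation}
We also put
\[
\mathfrak e=\alpha\beta\Big(\frac m{m-1}-\frac1p\Big)>0 .
\]

\subsection{The upper bound for the energy}

\begin{lemma}\label{lem:upper}
We have $\inf_\cB E\le E(\yw)-(\mathfrak e+o(1))r^{m-1}$.
\end{lemma}

\begin{proof}
Let $-\omega_0$ be a subgradient of $h_0$ at $\xi_0$. By homogeneity $-\omega_0\cdot\xi_0=mh_0(\xi_0)$. Hence
\begin{equation}\label{legendre}
h_0(\xi)+\omega_0\cdot\xi\ge-\alpha\quad(\xi\in\R^{d-1}),\qquad M\cdot\omega_0=\frac m{m-1}\alpha\beta .
\end{equation}
Fix $a_0>\alpha$. Let $T$ have opening $a=a_0r^me_d$ and tilt $\omega=r^{m-1}\omega_0$, where $R$ is the small rotation in the plane spanned by $(\omega_0,0)$ and $e_d$. Put
\[
k(x)=Tx-x,\qquad v=\bar u\,k,\qquad y=S^{-1}\circ(Y+v).
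\]
This map is Lipschitz, is rigid on both inclusions, and has the required boundary values. We study the matrix
\[
F=\nabla Y+\nabla v=A+k\otimes\nabla\bar u,\qquad A=\nabla Y+\bar u(R-I),
\]
in three regions. In the inclusions $\cW(\nabla Y,\nabla v)=0$.

\emph{The outer region $\Omega\setminus\Omega_{Nr}$.} Here $N\ge1$ is a large constant. Outside $\Omega_{R_0}$ we have $|\nabla v|\le Cr^{m-1}$. In $\Omega_{R_0}\setminus\Omega_{Nr}$ we have $\delta\asymp|x'|^m$ and $|\nabla v|\le C(r/|x'|)^{m-1}$, with $C$ independent of $N$. Fix $N$ so large that $F\in\cK_2$ and $|\nabla v|\le1$ in the outer region. By Lemma \ref{lem:coer}(iv), the integral of $\cW(\nabla Y,\nabla v)$ over this region is at most
\[
Cr^{2m-2}\Big(1+\int_{Nr<|x'|<R_0}|x'|^{2-m}\,dx'\Big)\le Cr^m .
\]

\emph{The intermediate region $\Omega_{Nr}\setminus\Omega_\rho$.} Write $\xi=x'/r$. By \eqref{mconvex}, \eqref{ubar}, \eqref{weld} and \eqref{scales}, uniformly in all of $\Omega_{Nr}$,
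\begin{gather*}
A=I+o(1),\qquad\delta\nabla\bar u=e_d+o(1),\qquad\delta=r^m(h_0(\xi)+o(1)),\\
k=r^m\big((a_0+\omega_0\cdot\xi)e_d+o(1)\big).
\end{gather*}
Therefore, by \eqref{legendre},
\begin{equation}\label{det}
\det F=\det A\,(1+\nabla\bar u\cdot A^{-1}k)=\frac{r^m}\delta\big(h_0(\xi)+a_0+\omega_0\cdot\xi+o(1)\big)\ge c\,\frac{r^m}\delta\ge c .
\end{equation}
Also $\lambda_1(F)\le Cr^m/\delta$. Since $F-A$ has rank at most one, $\lambda_2(F)\le\lambda_1(A)=1+o(1)$. Together with \eqref{det} this gives $\lambda_d(F)\ge c$. So $F\in\cK_L$ in $\Omega_{Nr}$ for a fixed $L$, and $y\in\cB$. Moreover $\cW(\nabla Y,\nabla v)\le C(r^m/\delta)^p$. By \eqref{core} and \eqref{scales}, the intermediate region contributes $o(r^{m-1})$.

\emph{The core $\Omega_\rho$.} Here $\xi\to0$ and $r^m/\delta\to\infty$ uniformly. Both $\lambda_1(F)$ and $\det F$ equal $(a_0+o(1))r^m/\delta$, and $\lambda_2(F)\le1+o(1)$. So $F\in\cK_2$, and the core contributes at most
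\[
\Big(\frac\mu p+o(1)\Big)a_0^p\,r^{mp}\,\Gamma=\Big(\frac\mu pa_0^p+o(1)\Big)r^{m-1}.
\]

In \eqref{identity} the terms $\mathbf f\cdot a$ and $t\tau^2$ are $O(r^m)$, and $M_\e\to M$. Thus
\[
E(y)-E(\yw)\le\Big(\frac\mu pa_0^p-\frac m{m-1}\alpha\beta+o(1)\Big)r^{m-1}.
\]
Letting $a_0\downarrow\alpha$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
Let $v,a,\omega,\tau$ be associated with $y_\e$. By Lemma \ref{lem:upper}, $E(y_\e)\le E(\yw)-\frac12\mathfrak e\,r^{m-1}$ for small $\e$. So \eqref{coercive} and \eqref{lever} give
\begin{equation}\label{apriori}
r^{m-1}+\int_D\big(|\nabla v|^2+|\nabla v|^p\big)+\Gamma|a|^p\le C(|a|+|\omega|)\le C(|a|+\e)^{1-1/m}.
\end{equation}
The first term and $\e=o(r^m)$ yield $|a|\ge cr^m$. The third term and \eqref{defr} then yield $|a|\le Cr^m$. Going back to \eqref{apriori}, we obtain
\begin{equation}\label{bounds}
|a|\asymp r^m,\qquad|\omega|\asymp r^{m-1},\qquad\tau^2+\int_D\big(|\nabla v|^2+|\nabla v|^p\big)\le Cr^{m-1}.
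\end{equation}
By \eqref{jensen}, $\int_D|\nabla v|^p\ge c\,\Gamma|a|^p\ge cr^{m-1}$. Finally,
\begin{equation}\label{P1P2}
y_\e(P_1)-y_\e(P_2)=(\nabla S)^TR_2(\e e_d+a),
\end{equation}
so $\Lambda(y_\e)\asymp r^m/\e$. Inserting the order of $\Gamma$ gives \eqref{rate}. \qed

\subsection{Proof of Theorem \ref{thm:asym}}
We prove a lower bound for the energy that matches Lemma \ref{lem:upper}, and we keep track of the nonnegative remainders. Let $\chi$ be a cutoff function with $0\le\chi\le1$, $\chi=1$ on the ball $B_r$, support in $B=B_{2r}$, and $|\nabla\chi|\le C/r$. Note that $\Omega_\rho\subset B_r$ and $|B\cap\Omega|\le Cr^{m+d-1}$.

\textbf{Step 1. The null Lagrangian is negligible.} We claim that
\begin{equation}\label{null}
\int_D\chi\,q(\nabla v)=o(r^{m-1}).
\end{equation}
Let $w=v-\frac1{|B|}\int_Bv$ and $\sigma=\|\nabla v\|_{L^2(D)}$. Since $2q(\nabla v)=\dv\big((\dv w)w-(\nabla w)w\big)$, the integral is bounded by $Cr^{-1}\int_B|w||\nabla v|$. By the H\"older and Poincar\'e--Sobolev inequalities,
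\[
\|w\|_{L^2(B\cap\Omega)}\le|B\cap\Omega|^{1/4}\|w\|_{L^4(B)}\le Cr\Big(\frac{|B\cap\Omega|}{|B|}\Big)^{1/4}\sigma=o(r)\,\sigma .
\]
On $B\cap D_i$ we use $\|w\|_{L^2(B)}\le Cr\sigma$ and $\|\nabla v\|_{L^2(B\cap D_i)}\le Cr^{d/2}\tau\le Cr^{d/2}\sigma$. So the integral is $o(\sigma^2)$, and \eqref{null} follows from \eqref{bounds}.

\textbf{Step 2. Away from the origin.} Since $\int_Dq(\nabla v)=0$, \eqref{null} also holds with $1-\chi$ in place of $\chi$. By Lemma \ref{lem:coer}(iii) and \eqref{tau},
\begin{equation}\label{away}
\int_D(1-\chi)\cW(\nabla Y,\nabla v)-Ct\tau^2\ge c\int_D(1-\chi)|\nabla v|^p-o(r^{m-1}).
\end{equation}

\textbf{Step 3. Near the origin.} For $p\ge2$, Jensen's inequality gives $\sum_i\lambda_i(F)^p\ge\sum_j|Fe_j|^p$. So (W4) implies that for each $\eta>0$,
\[
\cW(\nabla Y,H)+\gamma q(H)\ge\Big(\frac\mu p-\eta\Big)\sum_j|He_j|^p-C_\eta\qquad\text{for all }H .
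\]
We use this in $B\cap\Omega$, which has measure $o(r^{m-1})$. In $B\cap D_i$ we have $\cW(\nabla Y,\nabla v)=0$ and $\int|q(\nabla v)|\le Cr^d\tau^2$. With \eqref{null} and \eqref{bounds}, and since $\eta$ is arbitrary,
\begin{equation}\label{near}
\int_D\chi\,\cW(\nabla Y,\nabla v)\ge\frac\mu p\int_\Omega\chi\sum_j|\partial_jv|^p-o(r^{m-1}).
\end{equation}
Let $\mathbf n=R_2e_d$ and $\Phi=\alpha r^m\delta^{-1}\mathbf 1_{\Omega_\rho}\mathbf n$. By the uniform convexity of $|\cdot|^p$,
\[
\sum_j|\partial_jv|^p\ge|\Phi|^p+p|\Phi|^{p-2}\Phi\cdot(\partial_dv-\Phi)+c|\nabla v-\Phi\otimes e_d|^p .
\]
For $|x'|<\rho$, \eqref{jump} and \eqref{bounds} give
\[
\big(v(x^+)-v(x^-)\big)\cdot\mathbf n=a_d+\omega\cdot x'+O(\tau\delta)=a_d+o(r^m).
\]
We integrate first along vertical segments, and use \eqref{scales} and \eqref{core}. Adding \eqref{away} to \eqref{near}, we obtain
\begin{multline}\label{lower1}
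\int_D\cW(\nabla Y,\nabla v)-Ct\tau^2\ge r^{m-1}\Big(\frac{\alpha\beta}p+\beta\Big(\frac{a_d}{r^m}-\alpha\Big)-o(1)\Big)\\
+c\int_D|\nabla v-\Phi\otimes e_d|^p .
\end{multline}

\textbf{Step 4. The fulcrum.} Apply \eqref{NI} at $x'=r\xi_0=-rM/\beta$. By \eqref{bounds} its right side is $o(r^m)$. Using \eqref{mconvex} and \eqref{alpha}, we get
\begin{equation}\label{slack}
\mathfrak g:=\frac{a_d}{r^m}-\frac{M\cdot\omega}{\beta r^{m-1}}+\frac\alpha{m-1}\ge-o(1).
\end{equation}
Insert \eqref{lower1} into \eqref{identity}, and express $M\cdot\omega$ through $\mathfrak g$. The terms containing $a_d$ cancel. Since $\mathbf f\cdot a$ and $(M_\e-M)\cdot\omega$ are $o(r^{m-1})$,
\[
E(y_\e)-E(\yw)\ge r^{m-1}\big(-\mathfrak e+\beta\mathfrak g-o(1)\big)+c\int_D|\nabla v-\Phi\otimes e_d|^p .
\]
Comparison with Lemma \ref{lem:upper} shows that
\begin{equation}\label{conclusion}
\begin{gathered}
E(y_\e)-E(\yw)=-(\mathfrak e+o(1))r^{m-1},\qquad\mathfrak g=o(1),\\
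\int_D|\nabla v-\Phi\otimes e_d|^p=o(r^{m-1}).
\end{gathered}
\end{equation}

\textbf{Step 5. Conclusion.} Since $\alpha\beta r^{m-1}=\mu\Gamma A_\e^p$, the first relation in \eqref{conclusion} is \eqref{asymC}. The third gives \eqref{asymB}, by \eqref{core} and because $(\nabla S)^T\mathbf n\to\nu$. Apply Jensen's inequality to $\partial_dv-\Phi$ on the vertical segments of $\Omega_\rho$, and pair $x'$ with $-x'$ as after \eqref{jensen}. This gives
\[
\Gamma|a-\alpha r^me_d|^p=o(r^{m-1})=o(\Gamma r^{mp}).
\]
Now \eqref{asymA} follows from \eqref{P1P2}. Finally, let $z=Tx^+$ with $x'=r\xi_0$. The computation that led to \eqref{NI} gives $z_d+h_2(z')=r^m(\mathfrak g+o(1))=o(r^m)$. Hence $\dist(T(D_1),D_2)=o(A_\e)$. \qed

\subsection{Proof of Theorem \ref{thm:point}}
Variations supported in $\Omega$ are admissible. So $y_\e$ solves $\dv DV(\nabla y_\e)=0$ in $\Omega$, where $V=W+\theta_0\det$. It is bounded in $H^1(D)$ by \eqref{bounds}. Let $g_i=y_\e|_{D_i}$. Then $|(g_1-g_2)(P_1)|=|a|\le Cr^m$, and in $\Omega_{R_0}$,
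\[
(g_1-g_2)(x)=y_\e(x^+)-y_\e(x^-)+O(\delta)=O(r^m+\delta^{1/m}).
\]
Lemma \ref{lem:point} and \eqref{ubar} now give \eqref{pointw}. Outside $\Omega_{R_0}$ the geometry does not degenerate, and the boundary data are bounded in $C^2$. There the second step of the proof of Lemma \ref{lem:point}, applied in finitely many interior and boundary charts, gives $|\nabla y_\e|\le C$.

In the plane $|R_1-R_2|\le C|\omega|\le Cr^{m-1}$. Hence
\[
y_\e(x^+)-y_\e(x^-)=y_\e(P_1)-y_\e(P_2)+O(r^{m-1}|x_1|+\delta).
\]
Since $|x_1|/\delta\le C\e^{1/m-1}$ and $\e^{1/m}=o(r)$, we conclude that, uniformly in $\Omega_{R_0}$,
\[
\nabla y_\e=\delta^{-1}\big(y_\e(P_1)-y_\e(P_2)\big)\otimes e_2+o(r^m/\e).
\]
The remaining statements follow from Theorems \ref{thm:rate} and \ref{thm:asym}. \qed

\section{Proof of Theorem \ref{thm:cross}}\label{sec:cross}

Here $d=m=p=2$ and $\Gamma\asymp\e^{-1/2}$, and all constants are independent of $t$ and $\e$. We use two competitors. The next lemma shows that both are admissible.

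\begin{lemma}\label{lem:adm}
There is $s_2>0$ such that for each $C_0$ there are $K,L>1$ with the following property. Suppose that at a point of $\Omega_{R_0}$ we have $|A-I|\le s_2$ and $|k-Ks^2e_2|\le C_0s\sqrt\delta$ for some $s>0$. Then $F=A+k\otimes\nabla\bar u\in\cK_L$.
\end{lemma}

\begin{proof}
The vector $\delta\nabla\bar u$ is bounded, and its second component is $1$. So for small $s_2$ and large $K$,
\[
\delta\,\frac{\det F}{\det A}=\delta+\delta\nabla\bar u\cdot A^{-1}k\ge\delta+\frac K2s^2-CC_0s\sqrt\delta\ge\frac{\delta+s^2}2 .
\]
Also $\lambda_1(F)\le C(\delta+s^2)/\delta$ and $\lambda_2(F)\le\lambda_1(A)\le2$. Hence $\lambda_2(F)=\det F/\lambda_1(F)\ge c$.
\end{proof}

\textbf{Step 1. Proof of \eqref{linerr}.} Write $u=u_{\rm lin}$. Theorem 1.1 of \cite{BLL1} states that $|\nabla u|\le C/(\sqrt\e+\dist(x,\overline{P_1P_2}))$ in $\Omega$ and $|\nabla u|\le C$ in $D_1\cup D_2$. In particular $|\nabla u|\le C\ell^{-1/2}$ in $\Omega$. The affine maps $g_i=u|_{D_i}$ satisfy $|g_1-g_2|\le C\sqrt\delta$ in $\Omega_{R_0}$. Lemma \ref{lem:point}, with $V(H)=\frac12\C H:H+\theta q(H)$, gives
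\[
\nabla u=(g_1-g_2)\otimes\nabla\bar u+O(1)\qquad\text{in }\Omega_{R_0}.
\]
Put $n_i(x)=(e^{t\nabla g_i}-I-t\nabla g_i)x$ and
\[
Z=x+tu+\zeta n_2+\bar u\,(n_1-n_2+Kt^2e_2).
\]
This map is rigid on each inclusion and equals $x+t\varphi$ on $\partial D$. In $\Omega_{R_0}$ we have $\nabla Z=I+O(t)+k\otimes\nabla\bar u$, with $k=Kt^2e_2+O(t\sqrt\delta)$ and implied constants independent of $K$. Choose $K$ by Lemma \ref{lem:adm} with $s=t$. Outside $\Omega_{R_0}$ we have $\nabla Z=I+O(t)$. So $\nabla Z\in\cK_L$ a.e.\ and $Z\in\cB$. With $\eta=t\ell^{-1/2}$ in $\Omega$ and $\eta=t$ in the inclusions,
\begin{equation}\label{Zest}
|t\nabla u|\le C\eta,\qquad|\nabla Z-I-t\nabla u|\le C\eta^2,\qquad\int_D\eta^4\le Ct^4\e^{-1/2}.
\end{equation}

Let $G=\nabla Z$, $H=\nabla(y-Z)$, $\Sigma=t\,\C\nabla u$ and $\sigma=\|H\|_{L^2(D)}$. We claim that a.e.\ in $D$,
\begin{equation}\label{calib}
W(G+H)-W(G)-\Sigma:H+\theta q(H)\ge c|H|^2-C\eta^4 .
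\end{equation}
Where $|G-I|\le s_0$, \eqref{Zest} gives $|G-I|\le C\eta$ and then $|DW(G)-\Sigma|\le C\eta^2$. So \eqref{calib} follows from Lemma \ref{lem:coer}(iii). Where $|G-I|>s_0$ we have $\eta\ge c$. Then $W(G)+|G-I|^2+|\Sigma|^2\le C\eta^4$ by (W3), and \eqref{calib} follows from Lemma \ref{lem:coer}(ii).

The traction $\Sigma n$ annihilates $\Psi$ on each $\partial D_i$. On $D_i$ the matrix $H$ is the difference of two rotations, one of which is $I+O(t)$. Hence $|\sym H|\le C(t+\sigma)\sigma$ there. Also $|\Sigma||x|\le Ct$ on $\partial D_i$. Therefore
\[
\Big|\int_D\Sigma:H\Big|=\Big|\sum_i\int_{\partial D_i}\Sigma n\cdot(\sym H|_{D_i})x\Big|\le Ct(t+\sigma)\sigma .
\]
Integrating \eqref{calib} and using $E(y)\le E(Z)$, we get $c\sigma^2\le Ct^4\e^{-1/2}+Ct^2\sigma+Ct\sigma^2$. Thus $\sigma^2\le Ct^4\e^{-1/2}$. With \eqref{Zest} this proves \eqref{linerr}.

\textbf{Step 2. The lower bound in \eqref{three}.} From now on $b_0[\varphi]\ne0$. By Proposition \ref{prop:weld}, $ct\le|M_\e|\le Ct$. For small $s>0$ let $T$ have opening $Ks^2e_2$ and tilt $s\operatorname{sign}M_\e$. Put $\tilde v=\bar u\,(Tx-x)$ and $\tilde y=S^{-1}\circ(Y+\tilde v)$. By Lemma \ref{lem:adm}, for a suitable $K$ we have $\nabla Y+\nabla\tilde v\in\cK_L$ and $\tilde y\in\cB$. Moreover $|\nabla\tilde v|\le C(s\ell^{-1/2}+s^2\ell^{-1})$ in $\Omega$. By \eqref{identity} and Lemma \ref{lem:coer}(iv),
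\[
E(\tilde y)-E(\yw)\le C(s^2+s^4\e^{-1/2})-cts .
\]
Take for $s$ a small multiple of $s_*=\min\{t,(t\sqrt\e)^{1/3}\}$. Then $E(y)\le E(\yw)-cts_*$. Let $v,a,\omega$ be associated with $y$. By \eqref{coercive} and \eqref{lever},
\begin{equation}\label{low}
|a|+|\omega|\ge cs_*,\qquad|a|+\e\ge cs_*^2 .
\end{equation}
We have $|\nabla y-I|=|\nabla v|+O(t)$ and $\tau\le Ct$. In $\Omega_{\sqrt\e}$ we have $\delta\asymp\e$. So \eqref{jensen} gives
\[
\mathsf s(y)\ge c\Big(\frac{|a|}\e+\frac{|\omega|}{\sqrt\e}\Big)-Ct .
\]
Let $\Theta=s_*/\sqrt\e$, and note that $t\le\e^{1/3}\Theta$. By \eqref{low}, $\mathsf s(y)\ge c\Theta$ and $\mathsf s(y)\ge c\Theta^2-C$. Hence $\mathsf s(y)\ge c(\Theta+\Theta^2)$, which is the lower bound in all three ranges.

\textbf{Step 3. The upper bound in \eqref{three}.} By \eqref{linerr} and the bound for $\nabla u$, we have $\mathsf s(y)\le C(t/\sqrt\e+t^2/\e)$. This settles the range $t\le\e^{1/4}$. For $t\ge\e^{1/4}$, we use \eqref{coercive}, \eqref{lever} and Young's inequality:
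\[
\int_D|\nabla v|^2+\e^{-1/2}|a|^2\le Ct(|a|+\e)^{1/2}\le\tfrac12\e^{-1/2}|a|^2+Ct^{4/3}\e^{1/6}.
\]
Dividing by $|\Omega_{\sqrt\e}|\asymp\e^{3/2}$ gives $\mathsf s(y)\le C(t/\e)^{2/3}$. \qed

\section{Appendix: proof of Lemmas \ref{lem:iter} and \ref{lem:point}}

\begin{proof}[Proof of Lemma \ref{lem:iter}]
We follow the iteration of \cite{LLBY,BLL1}. Let $\delta_0=\delta(z')$. Since $|\nabla\delta|\le C\delta^{1/2}$, we have $\delta\asymp\delta_0$ and $K\asymp K(z')$ for $|x'-z'|\le c_1\delta_0^{1/2}$, with a small $c_1>0$. Let $\mathcal F(s)$ be the integral of $|\nabla w|^2$ over $\Omega_{2R_0}\cap\{|x'-z'|<s\}$.

Let $L\ge1$ and $s+L\delta_0\le c_1\delta_0^{1/2}$. Test the equation with $\eta^2w$, where $\eta(x')$ is a cutoff function between the radii $s$ and $s+L\delta_0$. On each vertical segment $\int|w|^2\le\delta^2\int|\partial_dw|^2$. Hence
\[
\mathcal F(s)\le\frac C{L^2}\mathcal F(s+L\delta_0)+CK(z')^2\delta_0(s+L\delta_0)^{d-1}.
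\]
Fix $L$ so that $C/L^2\le\frac12$. Starting from $s=\delta_0$, we may iterate $j$ times, with $j\ge c\delta_0^{-1/2}-C$. This yields
\[
\mathcal F(\delta_0)\le2^{-j}\|\nabla w\|_{L^2}^2+CK(z')^2\delta_0^d .
\]
Since $2^{-j}\le C\delta_0^{d+2}$ and $|Q(z')|\asymp\delta_0^d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
\textbf{Step 1. Local energy.} Let $z=g_2+\bar u(g_1-g_2)$, $w=y-z$, and $K=1+|(g_1-g_2)(P_1)|\delta^{-1/m}$. Then $|g_1-g_2|\le CK\delta^{1/m}$, and \eqref{ubar} gives $|\nabla^2z|\le CK/\delta$. Also $|(g_1-g_2)(x)|\le|y(x^+)-y(x^-)|+C\delta$. So $\|\nabla z\|_{L^2}\le C$ by Jensen's inequality on vertical segments. The function $w$ vanishes on $\partial D_1\cup\partial D_2$ and solves
\[
\dv(\mathbb A\nabla w)=-\dv DV(\nabla z),\qquad\mathbb A=\int_0^1D^2V(\nabla z+s\nabla w)\,ds .
\]
The right side is bounded by $CK/\delta$. Fix $x_0\in\Omega_{R_0}$, and let $\delta_0$ and $K_0$ be the values of $\delta$ and $K$ at $x_0$. By Lemma \ref{lem:iter}, the mean of $|\nabla w|^2$ over $Q(x_0')$ is at most $CK_0^2$.

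\textbf{Step 2. Planar regularity.} This is the classical argument for planar systems; we check that the constants are uniform. The coordinates $\xi=((x_1-x_0')/\delta_0,\bar u(x))$ map $Q(x_0')$ onto $(-1,1)\times(0,1)$. The matrix $B=\delta_0\nabla_x\xi$ and its inverse are bounded and Lipschitz in $\xi$, uniformly in $x_0$ and $\e$. The function $\tilde w(\xi)=w(x)/\delta_0$ vanishes for $\xi_2=0,1$, satisfies $\|\nabla\tilde w\|_{L^2}\le CK_0$, and solves $\dv\mathbf a(\xi,\nabla\tilde w)=0$, where
\[
\mathbf a(\xi,H)=\big(DV(\nabla z+HB)-DV(\nabla z(x_0))\big)B^T/\det B .
\]
We have $c\le\partial_H\mathbf a\le C$ and $|\partial_\xi\mathbf a|\le C(K_0+|H|)$.

Difference quotients in $\xi_1$ show that $\partial_1\tilde w\in H^1$ on shorter rectangles, with norm at most $CK_0$. This function vanishes for $\xi_2=0,1$ and solves
\begin{equation}\label{diffeq}
\dv\big(\partial_H\mathbf a\,\nabla\partial_1\tilde w\big)=-\dv\big((\partial_{\xi_1}\mathbf a)(\xi,\nabla\tilde w)\big).
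\end{equation}
The last column of $\mathbf a$ is a uniformly monotone function of the last column of $H$. So the equation for $\tilde w$ gives $\tilde w\in H^2$ on these rectangles, with
\begin{equation}\label{second}
|\nabla^2\tilde w|\le C\big(|\nabla\partial_1\tilde w|+|\nabla\tilde w|+K_0\big).
\end{equation}
By the planar Sobolev embedding, $\|\nabla\tilde w\|_{L^4}\le CK_0$. We apply to \eqref{diffeq} Meyers' higher integrability estimate for uniformly elliptic systems with measurable coefficients (see \cite{Me} and \cite[Chapter V]{Gi}); odd reflection reduces the flat Dirichlet boundary to the interior case. It gives $\|\nabla\partial_1\tilde w\|_{L^s}\le CK_0$ for some $s>2$, on a shorter rectangle. By \eqref{second}, $\|\tilde w\|_{W^{2,s}}\le CK_0$ there, and hence $|\nabla w(x_0)|\le CK_0$. Since $\nabla z-(g_1-g_2)\otimes\nabla\bar u$ is bounded, the lemma is proved.
\end{proof}

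\end{document}
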